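# Sharp Bounds on the Coupling of Electromagnetism and Gravitation beyond the Weak Field Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the weak field approximation, matter with a constant charge-to-mass ratio produces gravitoelectric and gravitomagnetic fields that are one and the same multiple of its electric and magnetic fields. We determine what replaces this relation for a slowly rotating isentropic fluid body when the strength of gravity is unrestricted and the electromagnetic field itself gravitates. Far from the body there are two coupling coefficients, whose ratio is the gyromagnetic factor $g$. We prove that

$$1+\frac{2M}{3R}+\frac{Q^2}{3R^2}<g<2$$

for every equation of state whose pressure lies between zero and the energy density, and for every specific charge up to the extremal value. The constants 1 and 2 are best possible. The weak field coefficient turns out to be a strict and optimal upper bound on the gravitomagnetic dipole field that accompanies a given magnetic one. The magnetic moment and angular momentum obey the sharp inequality $\mu/J<\sqrt G/c$.

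## 1. Introduction

A moving charged particle is a source of both electromagnetism and gravitation. Tajmar and de Matos¹ observed that if all particles have the same charge-to-mass ratio $\varepsilon$, the Maxwell form of linearized gravity gives

$$\vec E_g=\kappa_0\vec E,\qquad \vec B_g=\kappa_0\vec B,\qquad \kappa_0=-1/\varepsilon . \tag{1}$$

Here and below we use Gaussian units with $G=c=1$. The derivation, also reviewed by Kiefer and Weber,² needs weak fields and leaves out the energy and momentum of the electromagnetic field. In a strong field the natural place to compare the two interactions is far from the source. There they are fixed by the mass $M$, charge $Q$, angular momentum $J$ and magnetic moment $\mu$. Equation (1) then says that the gyromagnetic factor

$$g=\frac{2M\mu}{QJ} \tag{2}$$

equals 1.

Beyond the weak field, $g$ has been studied model by model. It equals 2 for the Kerr–Newman black hole³ and for Harrison transforms of vacuum solutions.⁴ It has been computed for slowly rotating thin shells,⁵⁻⁸ where it is unbounded in both directions once $Q>M$,⁷ and for a charged loop around a black hole.⁹ Novak and Marcq¹⁰ constructed weakly charged fluid stars numerically and always found values between 1 and 1.9. Pynn et al.¹¹ found numerically that $g$ runs from 1 to 2 along sequences of charged dust discs, and they asked under which general conditions $1\le g\le2$ holds. In a related direction, Barrow and Gibbons¹² conjectured that $\mu/J$ is bounded by a number of order one, and verified this for exact black hole solutions. We know of no earlier proof of the bounds on $g$ for fluid bodies with a general equation of state.

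The purpose of this paper is to prove such bounds, with no restriction on the compactness and with the full back-reaction of the charge. We write $\mu/J$ as the average of a function $K(r)$ that depends only on the non-rotating body. We then show that $K$ decreases outwards and estimate its two end values. As in Equation (1), we keep terms of first order in the velocity. Rapid rotation and discs are not covered.

## 2. Slow Rotation Approximation

Let $n$, $\rho$ and $p$ be the rest mass density, energy density and pressure, and let $h=(\rho+p)/n$. Our assumptions are:

1. The body is a perfect fluid. Without rotation it is static and spherical, with a regular centre, areal radius $R$, and no horizon or surface layer. The density $n$ is bounded, piecewise continuous and positive on $[0,R)$. The pressure is continuous and vanishes at $R$.
2. The charge moves with the fluid and has density $\varepsilon n$, with a constant $0<\varepsilon\le1$. Negative charges follow by charge conjugation.
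3. The fluid is isentropic, so that $h=1+\int_0^p dp/n$. Dust, with $p=0$ and $h=1$, is allowed.
4. The pressure satisfies $0\le p\le\rho$.
5. The rotation is stationary and axisymmetric, and is treated to first order. Every spherical shell carries non-negative canonical angular momentum, and $J>0$.

The value $\varepsilon=1$ is the one at which Coulomb repulsion cancels Newtonian attraction. We show in Section 3 that rigid rotation always satisfies the sign condition in assumption 5.

The static fields are

$$ds^2=-N^2dt^2+\frac{S^2}{N^2}dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad A=-\Phi\,dt .$$

Let $m(r)$ be the rest mass inside radius $r$, and put $q=\varepsilon m$, $M_0=m(R)$ and $Q=\varepsilon M_0$. Then $m'=4\pi r^2nS/N$ and $\Phi'=-qS/r^2$. The standard equations of a charged fluid sphere¹³ read

$$\left(\frac{r^2NN'}{S}\right)'=4\pi r^2S(\rho+3p)+\frac{Sq^2}{r^2}, \tag{3}$$

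$$\left(\frac{rN^2}{S}\right)'=S-4\pi r^2S(\rho-p)-\frac{Sq^2}{r^2}, \tag{4}$$

$$\frac{S'}{S}=\frac{4\pi rS^2(\rho+p)}{N^2},\qquad p'=-(\rho+p)\frac{N'}{N}+\frac{\varepsilon nqS}{Nr^2}. \tag{5}$$

For $r\ge R$ we have $S=1$, $N^2=1-2M/r+Q^2/r^2$ and $\Phi=Q/r$.

Put $H=hN$. Since $p'=nh'$, the second of Equations (5) becomes

$$H'=\frac{\varepsilon qS}{r^2},\qquad\text{that is,}\qquad H+\varepsilon\Phi=C=N(R)+\frac{\varepsilon Q}{R}. \tag{6}$$

We use Equation (6) to define $H>0$, and with it $h=H/N$, outside the body as well. Let

$$P=mH,\qquad \Pi=\int_0^r4\pi r^2Sp\,dr .$$

Since $Hm'=4\pi r^2S(\rho+p)$, we have $P'=4\pi r^2S(\rho+p)+Sq^2/r^2$. Equation (3) and assumption 4 now give

$$\frac{r^2NN'}{S}=P+2\Pi,\qquad 0\le2\Pi\le P. \tag{7}$$

Outside the body the left side is $M-Q^2/r$, so

$$M=CM_0+2\Pi(R)\ge CM_0 . \tag{8}$$

At the surface, Equation (7) gives $M-Q^2/R\ge M_0N\ge QN$. The identity $(M-Q^2/R)^2-Q^2N^2=M^2-Q^2$ then yields $Q\le M$, a special case of the Gibbons–Hull inequality.¹⁴ The absence of a horizon gives $R>M\ge Q$, and therefore $N(R)\le1-Q/R$. Hence

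$$Q\le M,\qquad C\le1. \tag{9}$$

## 3. The Einstein–Maxwell Equations of the Rotating Body

We follow the slow rotation scheme of Hartle.¹⁵ Charged versions of it appear in references 6, 16 and 17. Let the fluid have angular velocity $\hat\Omega(r,\theta)$. To first order the only new field components are $g_{t\varphi}=-\hat\omega r^2\sin^2\theta$ and $A_\varphi=\hat a$. The $t\varphi$ Einstein equation and the $\varphi$ Maxwell equation are

$$\partial_r\!\left(\frac{r^4\partial_r\hat\omega}{S}\right)+\frac{Sr^2}{N^2\sin^3\theta}\,\partial_\theta(\sin^3\theta\,\partial_\theta\hat\omega)=-\frac{4r^2Hm'}{N^2}(\hat\Omega-\hat\omega)+\frac{4q\,\partial_r\hat a}{\sin^2\theta},$$

$$\partial_r\!\left(\frac{N^2\partial_r\hat a}{S}\right)+\frac{S\sin\theta}{r^2}\,\partial_\theta\!\left(\frac{\partial_\theta\hat a}{\sin\theta}\right)=\sin^2\theta\,\big[\partial_r(q\hat\omega)-q'\hat\Omega\big].$$

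Only the dipole parts contribute to $J$ and $\mu$. They are

$$\omega=\tfrac34\int_0^\pi\hat\omega\sin^3\theta\,d\theta,\qquad \Omega=\tfrac34\int_0^\pi\hat\Omega\sin^3\theta\,d\theta,\qquad a=\tfrac34\int_0^\pi\hat a\sin\theta\,d\theta .$$

Regularity requires that $\omega$ and $a/r^2$ be finite at the centre. For an isolated body, $\omega\sim2J/r^3$ and $a\sim\mu/r$ at infinity. Multiplying the two field equations by $\frac34\sin^3\theta$ and $\frac34\sin\theta$ and integrating, we get

$$L:=-\frac{r^4\omega'}{6S}+\frac23qa,\qquad L'=\frac23m'\left[\frac{r^2H}{N^2}(\Omega-\omega)+\varepsilon a\right], \tag{10}$$

$$-\left(\frac{N^2a'}{S}\right)'+\frac{2Sa}{r^2}=q'(\Omega-\omega)-q\omega'. \tag{11}$$

The function $L(r)$ is the integral of the canonical angular momentum $hu_\varphi+\varepsilon A_\varphi$ over the rest mass inside $r$, where $u$ is the four-velocity. It satisfies $L(0)=0$ and $L=J$ for $r\ge R$. Assumption 5 says that $L'\ge0$.

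Using Equation (10) to eliminate $\Omega-\omega$ and $\omega'$ from Equation (11), we obtain a single equation:

$$\mathcal La:=-\left(\frac{N^2a'}{S}\right)'+\left[\frac{2S}{r^2}+\frac{4Sq^2}{r^4}+\frac{\varepsilon^2N^2m'}{r^2H}\right]a=\frac{3\varepsilon N^2L'}{2r^2H}+\frac{6SqL}{r^4}. \tag{12}$$

Write the regular solution of $\mathcal L\psi=0$ as $\psi=r^2v$. This choice is suggested by Wald's observation¹⁸ that in vacuum the axial Killing vector generates a uniform magnetic field. By Equation (4),

$$\left(\frac{N^2r^4v'}{S}\right)'=r^2\Sigma\,v,\qquad \Sigma=8\pi r^2S(\rho-p)+\frac{6Sq^2}{r^2}+\frac{\varepsilon^2N^2m'}{H}>0 . \tag{13}$$

Taking $v(0)>0$, we see that $v$ is positive and increasing. Outside the body $(N^2r^4v')'=6Q^2v$, so $v'/v=O(r^{-3})$. We can therefore normalize $v(\infty)=1$, and then $0<v<1$.

Outside the body $\mathcal L(1/r)=6M/r^4$, so the general solution of Equation (12) there is

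$$a=\frac{QJ}{Mr}+c_1\psi+c_2\,\psi\int_r^\infty\frac{dr}{N^2\psi^2}. \tag{14}$$

It tends to zero exactly when $c_1=0$. In that case $a=\mu/r+O(r^{-2})$ and $a'=-\mu/r^2+O(r^{-3})$.

*Rigid Rotation*

We claim that for each constant $\Omega>0$, Equations (10) and (11) have exactly one regular solution that vanishes at infinity, and that it has $a>0$ and $\omega<\Omega$. Equation (10) then gives $L'>0$ inside the body.

Put $\varpi=\Omega-\omega$, $I=r^4\varpi'/6S$ and $Y=N^2a'/S$. The equations become

$$\varpi'=\frac{6SI}{r^4},\quad I'=\frac{2(r^2Hm'\varpi-qSY)}{3N^2},\quad a'=\frac{SY}{N^2},\quad Y'=\frac{2Sa}{r^2}-q'\varpi-\frac{6qSI}{r^4}. \tag{15}$$

The regular solutions form a two-dimensional space, labelled by $\varpi(0)$ and $\alpha=\lim_{r\to0}a/r^2$.

The vector $X=(\varpi,I,-a,-Y)$ obeys a linear system with non-negative coefficients. Once all its components are non-negative, they are non-decreasing from that radius on. If in addition $a\ne0$ or $I\neq0$ there, then $a$ becomes negative and cannot tend to zero. The same holds with all signs reversed. We call such solutions trapped.

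If $\varpi(0)>0>\alpha$, then $X>0$ near the centre. By continuity in the data, $X\ge0$ everywhere whenever $\varpi(0)\ge0\ge\alpha$. Such a solution is trapped unless $a$ and $I$ vanish identically, and then Equation (15) forces $\varpi=0$. So a non-zero solution with $a\to0$ has, up to an overall sign, $\varpi(0)>0$ and $\alpha>0$.

Suppose that $a$ or $\varpi$ first vanishes at $r_1>0$. Equation (15) gives

$$Y+q\varpi=\int_0^r\frac{2Sa}{r^2}\,dr . \tag{16}$$

- If $a(r_1)=0$, then $Y(r_1)\le0$, $\varpi(r_1)\ge0$ and $I(r_1)=L(r_1)>0$.
- If $\varpi(r_1)=0<a(r_1)$, then $I(r_1)\le0$, and $Y(r_1)>0$ by Equation (16).

In both cases the solution is trapped, which is a contradiction. Thus $a$ and $\varpi$ stay positive, and Equation (16) at infinity shows that $\varpi(\infty)>0$.

The single linear condition $c_1=0$ has a non-zero solution in the two-dimensional space. We have just shown that every such solution has $\Omega=\varpi(\infty)\neq0$. This proves existence and uniqueness for each $\Omega$.

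## 4. Coupling of the Fields at Arbitrary Field Strength

In the normalization of Tajmar and de Matos, the gravitational potentials far from the body are $N-1\simeq-M/r$ and $g_{t\varphi}/4\simeq-J\sin^2\theta/2r$. Dividing them by $\Phi$ and $A_\varphi$ gives two coupling coefficients:

$$\kappa_E=-\frac MQ,\qquad \kappa_B=-\frac{J}{2\mu}=\frac{\kappa_E}{g}. \tag{17}$$

To compute $\mu$, multiply Equation (12) by $\psi$ and integrate from 0 to $\infty$. The left side reduces to the boundary term $(N^2/S)(\psi'a-\psi a')$ at infinity, which is $3\mu$. Integrating the last term on the right by parts, we find

$$\mu=\frac\varepsilon2\int_0^RK\,dL,\qquad K=y+T,\qquad y=\frac{vN^2}{H},\qquad T=4\int_r^\infty\frac{vmS}{r^2}\,dr . \tag{18}$$

Hence $g$ is the average of $(M/M_0)K$ with respect to the probability measure $dL/J$. The weak field relation (1) corresponds to $K=1$ and $M=M_0$. In general $K(\infty)=1/C$.

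To estimate $K$ we use the dimensionless variables

$$\nu=\frac{rm'}{m},\quad s=\frac{SP}{N^2r},\quad \tau=\frac{\varepsilon^2}{h^2},\quad w=\frac\Pi P,\quad b=\frac{4\pi r^3Sp}{P},\quad \eta=\frac{rv'}{v}.$$

All are non-negative. We have $w\le\frac12$ everywhere and $\tau\le1$ inside the body. Outside, $\nu=b=0$. At the centre, $s$ and $\eta$ are $O(r^2)$, $\nu\to3$ and $b-3w\to0$. Note also that $Sq^2/r=\tau sP$.

A dot denotes $r\,d/dr$. Equations (5) to (7) give

$$\frac{\dot S}{S}=s\nu,\qquad \frac{\dot N}{N}=s(1+2w),\qquad \frac{\dot H}{H}=\tau s,\qquad \frac{\dot P}{P}=\nu+\tau s,\qquad \dot\Pi=bP . \tag{19}$$

From these and $p'=nh'$ we obtain

$$\begin{aligned}
\dot s&=s\big[(1+s)\nu+\tau s-2s(1+2w)-1\big], &\qquad \dot w&=b-w(\nu+\tau s),\\
\dot\tau&=2\tau s(1-\tau+2w), & (bP)^{\cdot}&=P\big[3b-s\nu(1-\tau+2w-b)\big].
\end{aligned} \tag{20}$$

Since $r\Sigma=P[(2+\tau)\nu-4b+6\tau s]$, Equation (13) becomes the Riccati equation

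$$\dot\eta=\mathcal R(\eta):=s\nu(2+\tau+\eta)-4sb+6\tau s^2-\eta^2-\eta\big[3+2s(1+2w)\big]. \tag{21}$$

Three times below we use the following fact. If $f'=cf+d$ with $c$ locally bounded, $d\ge0$ and $f(0)\ge0$, then $f\geq0$. The inequality is strict for $r>0$ if $f(0)>0$ or $d>0$.

*Monotonicity of K*

Let $\Lambda=s(2-4w+\tau)$, which is positive. From $\dot y=y[\eta+2s(1+2w)-\tau s]$ and $\dot T=-4sy$ we get

$$\dot K=-y\,(\Lambda-\eta). \tag{22}$$

Equation (20) gives

$$\dot\Lambda=s\nu(2+\tau+\Lambda)-4sb+6\tau s^2-\Lambda\big[1+\tau s+2s(1+2w)\big].$$

Comparing this with Equation (21), we find

$$\dot\Lambda-\mathcal R(\Lambda)=\Lambda(\Lambda+2-\tau s)=2\Lambda\big[1+s(1-2w)\big]>0 .$$

The difference $\zeta=\Lambda-\eta$ therefore satisfies

$$(r^3\zeta)^{\cdot}=\big[s\nu-\Lambda-\eta-2s(1+2w)\big]\,r^3\zeta+2r^3\Lambda\big[1+s(1-2w)\big].$$

The first bracket is $O(r^2)$ at the centre, so $\zeta>0$ for all $r>0$. Thus

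$$\eta<\Lambda,\qquad K'<0,\qquad K>1/C . \tag{23}$$

*A Virial Inequality*

The upper bound needs a lower estimate for the integrated pressure. Monotone quantities of a similar kind underlie Andréasson's bound on the radius of charged spheres.¹⁹ We claim that inside the body

$$V:=2(3w-b)-s(1-\tau-2w)\ \ge\ 0 . \tag{24}$$

Equations (19) and (20) give

$$\big[2(3w-b)P\big]^{\cdot}=2Ps\nu(1-\tau+2w-b),$$

$$\big[(1-\tau-2w)P\big]^{\cdot}=P\big[(1-\tau)\nu-2b-\tau s(1-\tau+4w)\big].$$

Combine these with the equation for $\dot s$. The terms containing $\nu$ add up to $s\nu PV$, and we are left with

$$(PV)^{\cdot}=s\nu PV+sP\Big\{(1-\tau-2w)\big[1+2s(1+2w)\big]+6\tau sw+2b\Big\}.$$

Substituting $2b=6w-s(1-\tau-2w)-V$, the remainder factorizes:

$$(PV)^{\cdot}=s(\nu-1)PV+sP(1-\tau+4w)\big[1+s(1-2w)\big]. \tag{25}$$

The last term is non-negative because $\tau\le1$ and $0\le w\le\frac12$. Since $PV$ vanishes at the centre, the claim follows.

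*The Upper Bound*

Define

$$\gamma=1+2w-\tfrac23b+\tau s,\qquad Z=\frac{2y\,(1+\eta/3)}{\gamma}=\frac{2mN^2v\,(1+\eta/3)}{P\gamma},\qquad F=Z+T .$$

Inside the body, $\gamma=1+\frac13V+\frac13s(1-2w+2\tau)\ge1$, and $\gamma(0)=1$. Outside, $P\gamma=P+2\Pi+Q^2/r=M$. So $Z$ is positive and continuous, and $F(\infty)=2M_0/M$.

Equations (19) and (21) give

$$\big[N^2v(1+\eta/3)\big]^{\cdot}=N^2v\Big\{2s\gamma+s\nu\big[1+\tfrac13\eta-\tfrac13(1-\tau)\big]\Big\}.$$

Writing $P\gamma=P+2\Pi-\frac23bP+Sq^2/r$, we also find

$$\begin{aligned}(P\gamma)^{\cdot}&=P\nu\Big[1+\tfrac23s(1-\tau+2w-b)+\tau s(s+2)\Big]\\&=P\nu\Big[(1+s)\gamma-\tfrac13V-\tfrac23s(1-\tau)\Big].\end{aligned}$$

Together with $\dot m=\nu m$, $\dot T=-4sy$ and $Z-y=F-K$, these two equations yield the identity

$$\dot F=\frac{\nu}{3\gamma}\Big[ZV+2s(1-\tau)(F-K)\Big]. \tag{26}$$

Outside the body $\nu=0$, so $F=2M_0/M$ there. Inside, Equations (22) and (26) give

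$$(F-K)^{\cdot}=\frac{2s\nu(1-\tau)}{3\gamma}\,(F-K)+\frac{\nu ZV}{3\gamma}+y\zeta .$$

The last two terms are non-negative, and $F(0)-K(0)=y(0)>0$. Hence $F>K$. Equation (26) now shows that $F$ is non-decreasing, and we conclude that

$$K(r)\le K(0)=F(0)-y(0)<\frac{2M_0}{M}. \tag{27}$$

*The Lower Bound*

At $r=R$ we have $F=2M_0/M$, $P\gamma=M$ and $b=0$. The relation $K=F-(Z-y)$ then reads

$$\frac{M}{M_0}K(R)=2-vN^2\left(2+\tfrac23\eta-\gamma\right).$$

Using $\eta<\Lambda$,

$$2+\tfrac23\eta-\gamma<(1-2w)\left(1+\tfrac43s\right)-\tfrac13\tau s\le1+\tfrac43s(1+2w).$$

By Equation (7), $N^2s(1+2w)=M/R-Q^2/R^2$ at the surface. Since $0<v<1$, we obtain

$$\frac{M}{M_0}K(R)>2-N^2(R)-\frac43\left(\frac MR-\frac{Q^2}{R^2}\right)=1+\frac{2M}{3R}+\frac{Q^2}{3R^2}. \tag{28}$$

Because $K$ decreases, its average lies between $K(R)$ and $K(0)$. Combining Equations (23), (27) and (28) with Equations (8), (9) and (17), we arrive at the main result.

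**Theorem.** *Under assumptions 1 to 5, and in particular for rigid rotation,*

$$\max\left\{\frac{M}{CM_0},\ 1+\frac{2M}{3R}+\frac{Q^2}{3R^2}\right\}<g<2 . \tag{29}$$

*Consequently*

$$\frac\varepsilon2\le\frac{\varepsilon}{2C}<\frac\mu J<\frac QM\le1, \tag{30}$$

*and the coupling coefficients satisfy*

$$\tfrac12|\kappa_E|<|\kappa_B|<|\kappa_E|,\qquad |\kappa_B|<C|\kappa_0|\le|\kappa_0| . \tag{31}$$

The two lower bounds in Equation (29) were derived without the condition $\varepsilon\le1$.

## 5. Range of the Coupling Coefficient

*The Constants Are Best Possible*

Consider rigidly rotating bodies with constant $n=\rho$, so that $h=1+p/\rho$. The static bodies are charged spheres of a well studied type.²⁰˒²¹ Write $N^2/S^2=\Delta=1-2\mathcal M/r+q^2/r^2$. The static equations become

$$q'=\frac{4\pi r^2\varepsilon\rho}{\sqrt\Delta},\qquad \mathcal M'=4\pi r^2\rho+\frac{qq'}{r},$$

$$p'=-\frac{(\rho+p)(\mathcal M+4\pi r^3p-q^2/r)}{r^2\Delta}+\frac{\varepsilon\rho q}{r^2\sqrt\Delta}.$$

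For $\varepsilon=1$ they are solved by $\mathcal M=q$, $\sqrt\Delta=1-q/r$ and $p=0$. Since $q\ge4\pi\rho r^3/3$, the ratio $q/r$ tends to 1 at a finite radius $r_*$.

Fix $R<r_*$ and take $\varepsilon$ slightly below 1. By continuous dependence on $\varepsilon$, the solution with $p(R)=0$ is uniformly close to the dust solution. In particular $q<r$ and $|p|<\rho$.

Near the centre $\mathcal M>q$. This persists, because $\mathcal M=q$ would imply $(\mathcal M-q)'=4\pi r^2\rho(1-\varepsilon)>0$. The identity $(\mathcal M-q^2/r)^2=\mathcal M^2-q^2+q^2\Delta$ then shows that $p'<0$ wherever $p=0$. Thus $p>0$ for $0<r<R$, and we have a pressure-supported body that satisfies all our assumptions.

Now take two limits, with $\varepsilon\to1$ sufficiently fast in each.

- As $R\to r_*$, both $M/R$ and $Q/R$ tend to 1. The lower bound in Equation (29) then forces $g\to2$, and $\mu/J\to1$.
- As $R\to0$, we use the estimate $g\le(M/M_0)\,[N(0)/h(0)+4\Phi(0)/\varepsilon]$, which follows from $v<1$. Its right side tends to 1. Hence $g\to1$ and $\kappa_B/\kappa_0\to1$.

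So the constants in $1<g<2$, in $\mu/J<1$ and in $|\kappa_B|<|\kappa_0|$ cannot be improved.

*The First Correction to the Weak Field Relation*

As an illustration, take a rigidly rotating uniform sphere with $\varepsilon\to0$, and work to first order in $M/R$. Let $x=r/R$. Equation (21) gives $\zeta=\frac45(M/R)x^2$ inside and $\zeta=(M/R)\left(2x^{-1}-\frac65x^{-3}\right)$ outside. By Equation (22),

$$CK=1+\frac MR\left(2-\frac25x^2\right)\qquad(x\le1).$$

With $dL\propto x^4dx$ and $M/CM_0=1+2M/5R$, we obtain

$$g=1+\frac{74}{35}\,\frac MR+\dots \tag{32}$$

Novak and Marcq¹⁰ report an almost linear dependence on $M/R$ for incompressible stars, extrapolating to about 1.9 at $M/R=4/9$. The two terms shown in Equation (32) give 1.94 there.

*Counter-Rotation*

The sign condition in assumption 5 cannot be dropped. Choose any smooth $L$ whose derivative is supported in the interior of the body. Equation (12) determines $a$, and Equation (10) then determines $\omega$ and $\Omega$. Since $K$ is not constant, Equation (18) produces every real value of $g$ once $L'$ is allowed to change sign.

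## 6. Conclusion

For slowly rotating isentropic fluid bodies, self-gravitation splits the single weak field coefficient into an electric and a magnetic one. The two are never equal, and they always differ by less than a factor of two. Strong gravity cannot raise the gravitomagnetic dipole field that accompanies a given magnetic one above the value of Tajmar and de Matos.

For this class of bodies the theorem answers the question of Pynn et al., and it proves the Barrow–Gibbons inequality with the optimal constant, $\mu/J<\sqrt G/c$. It also shows that $g$ tends to the Kerr–Newman value along every sequence for which $M/R$ and $Q/R$ tend to 1, whatever the interior structure.

All statements concern the first order in the rotation. Whether $1<g<2$ persists at arbitrary rotation rates, as the numerical results for stars and discs suggest, remains open.

**References**

¹ Tajmar, M., de Matos, C.J., "Coupling of Gravitation and Electromagnetism in the Weak Field Approximation," arXiv:gr-qc/0003011 (2000)

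² Kiefer, C., Weber, C., "On the Interaction of Mesoscopic Quantum Systems with Gravity," arXiv:gr-qc/0408010 (2004)

³ Carter, B., Physical Review, **174**, 1559 (1968)

⁴ Reina, C., Treves, A., Physical Review D, **11**, 3031 (1975)

⁵ Cohen, J.M., Tiomno, J., Wald, R.M., Physical Review D, **7**, 998 (1973)

⁶ Briggs, C., Cohen, J.M., DeWoolfson, G.L., Kegeles, L.S., "Slowly Rotating Bodies with Arbitrary Charge in General Relativity," Physical Review D, **23**, 1235 (1981)

⁷ Mustafa, E., Cohen, J.M., Pechenick, K.R., "Angular Momentum, Magnetic Moment, and g-Factor in General Relativity," International Journal of Theoretical Physics, **26**, 1189 (1987)

⁸ Pfister, H., King, M., "Rotating Charged Mass Shell: Dragging, Antidragging, and the Gyromagnetic Ratio," Physical Review D, **65**, 084033 (2002)

⁹ Garfinkle, D., Traschen, J., Physical Review D, **42**, 419 (1990)

¹⁰ Novak, J., Marcq, E., "Gyromagnetic Ratio of Rapidly Rotating Compact Stars in General Relativity," arXiv:gr-qc/0306010 (2003)

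¹¹ Pynn, Y.-C., Panosso Macedo, R., Breithaupt, M., Palenta, S., Meinel, R., "Gyromagnetic Factor of Rotating Disks of Electrically Charged Dust in General Relativity," arXiv:1609.08604 (2016)

¹² Barrow, J.D., Gibbons, G.W., "A Maximum Magnetic Moment to Angular Momentum Conjecture," arXiv:1701.06343 (2017)

¹³ Bekenstein, J.D., "Hydrostatic Equilibrium and Gravitational Collapse of Relativistic Charged Fluid Balls," Physical Review D, **4**, 2185 (1971)

¹⁴ Gibbons, G.W., Hull, C.M., Physics Letters B, **109**, 190 (1982)

¹⁵ Hartle, J.B., "Slowly Rotating Relativistic Stars. I. Equations of Structure," Astrophysical Journal, **150**, 1005 (1967)

¹⁶ Fodor, G., Perjés, Z., Bradley, M., "Slowly Rotating Charged Fluid Balls and Their Matching to an Exterior Domain," arXiv:gr-qc/0207099 (2002)

¹⁷ "Charge Compensation and Radial Stability in Relativistic Stars under Nuclear Pressure Constraints," arXiv:2612.42304, Appendix F

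¹⁸ Wald, R.M., "Black Hole in a Uniform Magnetic Field," Physical Review D, **10**, 1680 (1974)

¹⁹ Andréasson, H., "Sharp Bounds on the Critical Stability Radius for Relativistic Charged Spheres," arXiv:0804.1882 (2008)

²⁰ Bonnor, W.B., Wickramasuriya, S.B.P., Monthly Notices of the Royal Astronomical Society, **170**, 643 (1975)

²¹ de Felice, F., Yu, Y., Fang, J., "Relativistic Charged Spheres," Monthly Notices of the Royal Astronomical Society, **277**, L17 (1995)
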